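# The central limit theorem for dissociated sums by a scaling argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temčinas, Nanda and Reinert proved an explicit multivariate normal approximation for vectors of dissociated sums. We give a short self-contained proof, with the same constants and for arbitrary covariance. It uses no Stein equation, no interpolation integral and no Gaussian integration by parts. The dependence is handled by one identity and one Lipschitz estimate. The rest follows from the triangle inequality and Taylor's formula, by comparing a small dilation of the sum with the addition of a small Gaussian noise.

## 1. The theorem

Let $I=I_1\sqcup\dots\sqcup I_d$ be a finite set, and let $(X_s)_{s\in I}$ be centred real random variables with $\mathbb E|X_s|^3<\infty$. For $s\in I_i$, write $e_s$ for the $i$-th basis vector of $\mathbb R^d$ and $\partial_s$ for $\partial/\partial x_i$. Put
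$$W=\sum_{s\in I}X_se_s .$$
Let $\Sigma$ be the covariance matrix of $W$, which may be singular, and let $G\sim N(0,\Sigma)$.

Given neighbourhoods $D(s)\subset I$, define
$$U_s=\sum_{u\in D(s)}X_ue_u,\qquad V_{st}=\sum_{v\in D(t)\setminus D(s)}X_ve_v,\qquad R_{st}=W-U_s-V_{st}.$$
We assume that, for all $s\in I$ and $t\in D(s)$:

- **(D1)** the vector $W-U_s$ is independent of $X_s$;
- **(D2)** the vector $R_{st}$ is independent of the pair $(X_s,X_t)$.

These are conditions (1) and (2) for a *vector of dissociated sums* in [10, Definition 1.1]. They are written there coordinate by coordinate, but the proof in [10] uses them for whole vectors, as above. Remark 1 shows that this reading is necessary for the theorem to be true.

For $h\in C^3(\mathbb R^d)$, let $|h|_3=\max_{i,j,k}\|\partial_{ijk}h\|_\infty$.

**Theorem** (Temčinas–Nanda–Reinert [10, Theorem 1.2]). *Assume (D1) and (D2). If $h\in C^3(\mathbb R^d)$ and $|h|_3<\infty$, then*
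$$|\mathbb Eh(W)-\mathbb Eh(G)|\le B\,|h|_3,$$
*where*
$$
\begin{aligned}
B={}&\frac13\sum_{s\in I}\ \sum_{t,u\in D(s)}\Big(\tfrac12\mathbb E|X_sX_tX_u|+\mathbb E|X_sX_t|\,\mathbb E|X_u|\Big)\\
&+\frac13\sum_{s\in I}\ \sum_{t\in D(s)}\ \sum_{v\in D(t)\setminus D(s)}\Big(\mathbb E|X_sX_tX_v|+\mathbb E|X_sX_t|\,\mathbb E|X_v|\Big).
\end{aligned}
$$

The statement in [10] has three further hypotheses, which we do not need: the third derivatives of $h$ are Lipschitz, (D2) holds also for $t\notin D(s)$, and $X_s,X_t$ are independent for such $t$.

## 2. Earlier proofs and what is new

Bounds of this type go back to Barbour, Karoński and Ruciński [2] in dimension one. Multivariate versions were obtained by Raič [7] and, for bounded summands and non-smooth test functions, by Fang [3]. All use Stein's method. The two proofs closest to the theorem above are the following.

**Through the Stein equation.** The proof in [10] takes Barbour's integral solution [1] of a second-order partial differential equation. It differentiates this solution three times under the integral sign, following Meckes [5]. It then splits the error into three remainders and estimates each by a separate Taylor expansion.

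**Through Gaussian interpolation.** Röllin [9, Lemma 2.1 and Theorem 3.4] gives the most direct earlier argument I know. He differentiates along an interpolation between the given vector and a Gaussian one, and applies Gaussian integration by parts. He then uses a Stein coupling with further auxiliary variables and five remainder terms. The terms $\mathbb E|X_sX_tX_u|$ with $t,u\in D(s)$ arise in two of his remainders, with total weight $\frac13+\frac16$. Their weight in $B$ is $\frac16$.

The contribution of this note is the proof. It simplifies both halves of these arguments.

1. **The dependence is treated in one step.** An exact identity and a single Lipschitz estimate give all four kinds of terms in $B$, with their constants. No splitting into remainders and no coupling is needed.
2. **The Gaussian analysis is replaced by a triangle inequality.** Apart from its moments, the only property of $G$ we use is that $G+bG'$ has the law of $\sqrt{1+b^2}\,G$ when $G'$ is an independent copy. No equation is solved, and no expectation is differentiated. The factor $\frac13$ comes from $(1+\varepsilon)^3\ge1+3\varepsilon$.

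Several ingredients are classical. The decomposition $W=R_{st}+V_{st}+U_s$ is from [2]. The integral identity in Step 1 is of zero-bias type [4]; see [8, §3.1] for independent summands. The metric in Step 2 and its two invariance properties are due to Zolotarev [12], and they also underlie the contraction method [6]. The inequality obtained in Steps 2 and 3 is a known consequence of the Stein equation; see [5] and [11, Theorem 4]. I have not found its derivation by scaling in the literature.

None of these results is assumed below.

## 3. Proof

Write $\|x\|=\sum_i|x_i|$ and $\mathcal F=\{h\in C^3(\mathbb R^d):|h|_3\le1\}$. By homogeneity it suffices to treat $h\in\mathcal F$. For such $h$, Taylor's formula gives
$$|\partial_{ij}h(x+y)-\partial_{ij}h(x)|\le\|y\|, \tag{1}$$
$$\big|h(x+y)-h(x)-y\cdot\nabla h(x)-\tfrac12\,y^{\mathsf T}\nabla^2h(x)\,y\big|\le\tfrac16\|y\|^3. \tag{2}$$
The functions $h$, $\nabla h$ and $\nabla^2h$ grow at most cubically, quadratically and linearly, so all expectations below exist. Define
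$$S(h)=\mathbb E\big[W\cdot\nabla h(W)\big]-\sum_{i,j}\Sigma_{ij}\,\mathbb E\,\partial_{ij}h(W).$$

### Step 1. $|S(h)|\le3B$ for every $h\in\mathcal F$

By (D1), $\mathbb E[X_s\,\partial_sh(W-U_s)]=0$. Integrating along the segment from $W-U_s$ to $W$ therefore gives
$$\mathbb E[X_s\,\partial_sh(W)]=\sum_{t\in D(s)}\int_0^1\mathbb E\big[X_sX_t\,\partial_{st}h(W-U_s+\theta U_s)\big]\,d\theta .$$
Also by (D1), $\mathbb E[X_sW]=\mathbb E[X_sU_s]$, so $\Sigma=\sum_s\sum_{t\in D(s)}\mathbb E[X_sX_t]\,e_se_t^{\mathsf T}$. Hence
$$
S(h)=\sum_s\sum_{t\in D(s)}\int_0^1\Big\{\mathbb E\big[X_sX_t\,\partial_{st}h(R_{st}+V_{st}+\theta U_s)\big]-\mathbb E[X_sX_t]\;\mathbb E\,\partial_{st}h(R_{st}+V_{st}+U_s)\Big\}\,d\theta .
$$
By (D2), the expression in braces vanishes if both arguments of $\partial_{st}h$ are replaced by $R_{st}$. Bounding the cost of this replacement by (1), and using $\int_0^1\theta\,d\theta=\frac12$, we get
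$$
|S(h)|\le\sum_s\sum_{t\in D(s)}\Big\{\mathbb E\Big[|X_sX_t|\big(\|V_{st}\|+\tfrac12\|U_s\|\big)\Big]+\mathbb E|X_sX_t|\;\mathbb E\big[\|V_{st}\|+\|U_s\|\big]\Big\}.
$$
This is at most $3B$, because $\|U_s\|\le\sum_{u\in D(s)}|X_u|$ and $\|V_{st}\|\le\sum_{v\in D(t)\setminus D(s)}|X_v|$.

### Step 2. The triangle inequality

For random vectors $Y,Y'$ with finite third moments, let
$$\zeta(Y,Y')=\sup_{h\in\mathcal F}|\mathbb Eh(Y)-\mathbb Eh(Y')|.$$
We must show that $\delta:=\zeta(W,G)\le B$.

The class $\mathcal F$ is invariant under $h\mapsto c^{-3}h(c\,\cdot)$ for $c>0$, and under translations. Thus, if $N$ is independent of $(Y,Y')$ and has finite third moments,
$$\zeta(cY,cY')=c^3\zeta(Y,Y'),\qquad \zeta(Y+N,Y'+N)\le\zeta(Y,Y'),$$
where the second relation follows by conditioning on $N$.

Let $0<\varepsilon<1$, $c=1+\varepsilon$ and $b=\sqrt{c^2-1}$. Let $G'$ be a copy of $G$ independent of $(W,G)$. Since $cG$ has the law of $G+bG'$, the triangle inequality gives
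$$c^3\delta=\zeta(cW,\,G+bG')\le\zeta(cW,\,W+bG')+\delta. \tag{3}$$

### Step 3. Letting $\varepsilon\to0$

If $Y$ and $Y'$ have the same mean and covariance, then subtracting from $h$ its quadratic Taylor polynomial at $0$ does not change $\mathbb Eh(Y)-\mathbb Eh(Y')$. By (1) and (2), the supremum defining $\zeta(Y,Y')$ may then be restricted to those $h\in\mathcal F$ with
$$|h(x)|\le\tfrac16\|x\|^3,\qquad|\partial_{ij}h(x)|\le\|x\|. \tag{4}$$
This applies to the pair $W,G$, and shows that $\delta<\infty$. It also applies to $cW$ and $W+bG'$, which are both centred with covariance $c^2\Sigma$.

For $h$ satisfying (4), apply (2) at $x=W$, first with $y=\varepsilon W$ and then with $y=bG'$. Since $G'$ is centred and independent of $W$, and $b^2/2=\varepsilon+\varepsilon^2/2$, we obtain
$$
\begin{aligned}
\mathbb Eh(cW)&=\mathbb Eh(W)+\varepsilon\,\mathbb E[W\cdot\nabla h(W)]+r_1, & |r_1|&\le\varepsilon^2\,\mathbb E\|W\|^3,\\
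\mathbb Eh(W+bG')&=\mathbb Eh(W)+\varepsilon\sum_{i,j}\Sigma_{ij}\,\mathbb E\,\partial_{ij}h(W)+r_2, & |r_2|&\le\varepsilon^2\,\mathbb E\|W\|\,\mathbb E\|G\|^2+b^3\,\mathbb E\|G\|^3 .
\end{aligned}
$$
The difference is $\varepsilon S(h)+O(\varepsilon^{3/2})$, uniformly in $h$. By (3) and Step 1,
$$3\varepsilon\delta\le(c^3-1)\delta\le\zeta(cW,\,W+bG')\le3\varepsilon B+O(\varepsilon^{3/2}).$$
Dividing by $3\varepsilon$ and letting $\varepsilon\to0$ gives $\delta\le B$. $\qquad\blacksquare$

## 4. Remarks on the statement

These remarks are not used in the proof.

**Remark 1 (independence must hold for whole vectors).** The theorem is false if (D1) and (D2) are required only of each coordinate of $W-U_s$ and $R_{st}$ separately.

Let $n$ be odd. Let $(\eta_{ik})$ be a uniformly random $4\times n$ array of signs, conditioned on the product of its four row sums being positive. Negating one row reverses the sign of that product. Hence the entries of any three rows are independent uniform signs.

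Take $d=4$, let $I_i$ be the $i$-th row, and put $X_{(i,k)}=\eta_{ik}/\sqrt n$ and $D(s)=\{s\}$. Each coordinatewise condition in [10, Definition 1.1] involves at most three rows, so all of them hold. Moreover, $\Sigma$ is the identity and $B=2/\sqrt n$.

Fix a smooth $h\ge0$, not identically zero, with compact support in $\{x_1x_2x_3x_4<0\}$. Then $\mathbb Eh(W)=0$, whereas $\mathbb Eh(G)$ is positive and independent of $n$. The bound fails for large $n$.

The vector conditions do hold whenever the summands are functions of independent variables and $D(s)$ contains every summand that shares a variable with $X_s$. This is the case in all three applications in [10].

**Remark 2 (sharpness).** One cannot replace $B$ by $\lambda B$ with a constant $\lambda<1$. Following Tyurin [11], take a single centred Bernoulli($p$) summand and $h(x)=x^3/6$. Both $|\mathbb Eh(W)-\mathbb Eh(G)|$ and $B$ are $p/6+O(p^2)$ as $p\to0$.

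**Remark 3 (critical simplices).** In [10, Theorem 1.3], asymptotic normality of critical simplex counts is stated as a corollary of the theorem above. We do not reprove that corollary, because it fails as stated.

Fix $p\in(0,1)$ and let $A_{kl}$ be the edge indicators of the Erdős–Rényi graph on $n$ vertices with edge probability $p$. The number of critical edges in [10] is
$$T=\sum_{k<l}A_{kl}\Big[\prod_{i<k}(1-A_{ik}A_{il})-\prod_{i<k}(1-A_{il})\Big]\ge0,$$
and $\mathbb ET\le np\sum_{k\ge1}(1-p^2)^{k-1}=n/p$.

The terms with $k=1$ vanish, and those with $k\ge3$ do not involve $A_{12}$. The terms with $k=2$ sum to $(1-A_{12})\sum_{l\ge3}A_{1l}A_{2l}$. Therefore
$$\operatorname{Var}T\ge\operatorname{Var}\mathbb E[T\mid A_{12}]=(n-2)^2p^5(1-p).$$
So for $n\ge3$ the variable $(T-\mathbb ET)/\sqrt{\operatorname{Var}T}$ is bounded below by a constant depending only on $p$, and it cannot converge to a standard normal law.

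The error lies in the estimate of $B$ for this example. The number of intersecting pairs of an $i$-simplex and a $j$-simplex with prescribed least vertices is taken there to be $O(n^{i+j-1})$. When both least vertices equal the same fixed vertex, this number has order $n^{i+j}$. The main theorem is unaffected.
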